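\documentclass[aps,prc,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Hadronic line shapes and the $J/\psi$ secondary production cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extract the $S$-wave cross sections of $D^*\bar D\to J/\psi\,\pi$ and
$D^*\bar D^*\to J/\psi\,\pi$ near threshold from experiment, without lagrangians or form
factors. The new tool is a sum rule which gives the conversion probability in closed form in
terms of measured line shapes. It assumes short range forces, a short range source and a line
shape common to the hidden charm channels. We also derive inequalities which replace it when
either of the last two assumptions is relaxed. With BESIII data the mean probability lies
between $0.11$ and $0.32$ for $D^*\bar D$ and is at most $(7\pm3)\times10^{-3}$ for
$D^*\bar D^*$. The second number is more than an order of magnitude below the current meson
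exchange result.
\end{abstract}

\maketitle

\section{Introduction}

Forty years ago the $J/\psi$ was proposed as a probe of deconfinement \cite{ms}. The probe has
to cross a hadron gas before it is detected. There it can be destroyed by pions, and it can be
created again when two charm mesons fuse \cite{ko}. The size of this secondary production is
still uncertain. An analysis of LHC data allows the yield at hadronization to be anywhere
between $0.28$ and $1.13$ of its equilibrium value \cite{lap}.

The cross sections cannot be measured with beams, so they have been calculated. The methods
include short distance QCD \cite{bp}, quark exchange \cite{qex}, QCD sum rules \cite{qcdsr} and
meson exchange \cite{mm,osl}. Carvalho, Dur\~aes, Navarra and Nielsen \cite{cdnn} computed
$D^{(*)}\bar D^{(*)}\to J/\psi\,\pi$ by meson exchange, with sum rule form factors at the
triple vertices. Their couplings were used in the update of Abreu {\it et al.} \cite{abreu},
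where $Z_c$ exchange was added to the Born terms and found to be unimportant. Unitarized
amplitudes were studied in \cite{unit}, and a recent transport calculation uses a constant
matrix element fitted to nuclear collisions \cite{phsd}. In all these works the answer depends
on an assumed interaction, and its error is hard to assess.

There is, however, experimental information on the same transition. In $e^+e^-\to\pi X$ the
system $X$ shows peaks at the $D^*\bar D$ and $D^*\bar D^*$ thresholds, the $Z_c(3900)$ and the
$Z_c(4020)$. Both are now known to have $J^P=1^+$, and for both the ratio of the $J/\psi\,\pi$
and open charm yields has been measured \cite{bes14,bes17,bes26}. That a threshold structure in
a production process measures a scattering amplitude is a familiar idea \cite{cab,gls}. Coupled
channel studies of the $Z_c$ \cite{hal,ortega,yu,cdg,abe} do contain a $J/\psi\,\pi$ transition
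amplitude. But each is tied to a particular potential or to unphysical quark masses, and they
disagree on whether the peak is a nearby pole or a kinematic effect. The weakness of
$Z_c(4020)\to J/\psi\,\pi$ has been discussed as a clue to the structure of that state
\cite{xiao}.

In this work we show that the cross section can be obtained without deciding what the $Z_c$ is.
Section II collects the standard threshold formalism. In Section III we derive the sum rule
(\ref{sr}) and the inequalities (\ref{ceil}), (\ref{floor}) and (\ref{dirbound}), which to our
knowledge are new. In Section IV we apply them to the data and compare with
\cite{cdnn,abreu,phsd}. We treat only $S$-wave charm meson pairs, which give the leading term
of the cross sections at threshold.

\section{The threshold amplitudes}

Let $E$ be the energy above the threshold of a charm meson pair with reduced mass $\mu$. Its
momentum is $p=\sqrt{2\mu E}$, continued to $i|p|$ for $E<0$, and we write $p_+=p\,\theta(E)$.
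The $J/\psi\,\pi$ momentum is $k$.

The $J/\psi\,\pi$ system has $I^G=1^+$ and cannot have $J^P=0^+$. Hence an $S$-wave $D\bar D$
pair does not convert. A $D^*\bar D$ pair has $I=1$ with weight $3/4$ and positive $G$ parity
with weight $1/2$. An $S$-wave $D^*\bar D^*$ pair needs $I=1$ and total spin one, with weights
$3/4$ and $1/3$. Let $P(E)$ be the probability that a pair with the right quantum numbers
emerges as $J/\psi\,\pi$. The spin and isospin averaged $S$-wave cross sections are then
\begin{equation}
\sigma_{D^*\bar D\to\psi\pi}=\frac38\,\frac{\pi P}{p^2},\qquad
\sigma_{D^*\bar D^*\to\psi\pi}=\frac14\,\frac{\pi P}{p^2},\qquad
\sigma_{\psi\pi\to{\rm pair}}=\frac{\pi P}{k^2}.
\label{sig}
\end{equation}
Each threshold has its own $P$, and the last expression includes both $D^*\bar D$ and
$D\bar D^*$.

We label the slow pair by $0$. The other open channels with the same quantum numbers will be
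called fast, and have momenta $k_i$. They include $J/\psi\,\pi$ in $S$ and $D$ waves,
$\eta_c\rho$, $h_c\pi$ and, at the upper threshold, $D^*\bar D$. Unitarity and time reversal
give the matrix of amplitudes as
\begin{equation}
f^{-1}=K^{-1}-i\rho=\begin{pmatrix} c_0-ip & c^T\\ c & C\end{pmatrix},
\qquad \rho={\rm diag}(p,k_i),
\end{equation}
with $K$ real and symmetric. Setting $u=-C^{-1}c$ and inverting by blocks we find
\begin{equation}
f_{00}\equiv t=\frac{1}{\gamma(E)-i\kappa-ip},\qquad f_{i0}=u_it,\qquad
f_{ij}=(C^{-1})_{ij}+u_iu_jt .
\label{t}
\end{equation}
Here $\gamma$ is real and $\kappa={\rm Im}\,c^TC^{-1}c=\sum_ik_i|u_i|^2$. Calling
$\kappa_\psi$ the $J/\psi\,\pi$ part of this sum, we have
\begin{equation}
P=4\kappa_\psi\,p_+|t|^2,\qquad {\rm Im}\,t=(p_++\kappa)|t|^2 .
\label{opt}
\end{equation}

The amplitude for producing channel $a$ in $e^+e^-\to\pi X$ is a Born term plus rescattering,
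$F_a=b_a+\sum_{a'}f_{aa'}A_{a'}$, where $A_{a'}$ is the loop integral over $b_{a'}$. With
(\ref{t}) this becomes
\begin{equation}
F_0=b_0+G,\qquad F_i=B_i+u_iG,\qquad G=tA,\qquad A=A_0+\sum_ju_jA_j .
\label{F}
\end{equation}
The backgrounds $B_i$ have no singularity at threshold. Representations of this kind are well
known \cite{flatte,guo}. The open charm spectrum, the $J/\psi\,\pi$ signal and the signal in
all fast channels are
\begin{equation}
n_0=p_+|F_0|^2,\qquad n_\psi=\kappa_\psi|G|^2,\qquad n_f=\kappa|G|^2 .
\end{equation}
A common kinematic factor for the recoiling pion has been removed, and sums over polarizations
are understood. We write $N_a=\int n_a\,dE$, $n=n_0+n_f$ and $r=N_\psi/N_0$.

Throughout we take the forces to be of short range and the $k_i$ to be constant across the
peak. We thus neglect the pion exchange cut, as well as the $D^*$ width and isospin breaking.
Two further assumptions will be used, and later relaxed one at a time.

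(A) {\it Common line shape.} The $u_i$ are constant, so that all fast channels show the same
signal $|G|^2$. The elastic interaction has the causal form \cite{cdd}
\begin{equation}
\gamma(E)=\gamma_0-\lambda E-\sum_{l}\frac{a_l}{E_l-E},\qquad \lambda>0,\quad a_l\ge0,
\label{cdd}
\end{equation}
with any finite number of terms and with unknown parameters. This allows for bound states,
virtual states, resonances and their mixtures.

(B) {\it Short range source.} The production amplitude has the Watson--Migdal form \cite{wm},
$F_0=G=\alpha t$, with $\alpha$ an unknown complex constant.

The $Z_c$ terms in the amplitude analyses \cite{bes17,bes26} are of this type, up to slowly
varying kinematic factors.

\section{The line shape sum rule}

The measured spectra are proportional to $|\alpha|^2$, which must be eliminated if we want an
absolute cross section. Analyticity does this. For ${\rm Im}\,E\ge0$ we have
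${\rm Im}\,\gamma\le0$ and ${\rm Re}\,p\ge0$, so that ${\rm Im}(1/t)\le-\kappa<0$. Therefore
$t$ is analytic in the upper half plane, where it falls like $1/E$. Closing the contour gives
$\int t^2dE=0$. The real part of this relation is the usual equality of the norms of a Hilbert
transform pair \cite{titch},
\begin{equation}
\int|t|^2\,dE=2\int({\rm Im}\,t)^2\,dE .
\label{pars}
\end{equation}
By (B) and (\ref{opt}) the total signal is $n=|\alpha|^2\,{\rm Im}\,t$. It follows that
\begin{equation}
N_\psi=\kappa_\psi|\alpha|^2\int|t|^2dE=\frac{2\kappa_\psi}{|\alpha|^2}\int n^2dE .
\end{equation}
On the other hand $P=4\kappa_\psi n_0/|\alpha|^2$. Eliminating $\kappa_\psi/|\alpha|^2$ we
arrive at
\begin{equation}
P(E)=\frac{2\,N_\psi\;n_0(E)}{\int n(E')^2\,dE'} .
\label{sr}
\end{equation}
This is our central formula. Its right hand side contains only spectra, and their common
normalization cancels. No coupling, cutoff or pole position appears. As a check, take a
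Breit--Wigner peak far from threshold, with width $\Gamma$, total yield $N$ and branching
fractions ${\cal B}_a$. Then $\int n^2dE=N^2/\pi\Gamma$ and $n=2N/\pi\Gamma$ at the maximum,
where (\ref{sr}) gives the familiar $P=4{\cal B}_\psi{\cal B}_0$.

Averaging (\ref{sr}) over the open charm peak we obtain
\begin{equation}
\bar P\equiv\frac1{N_0}\int Pn_0\,dE=2r\,\frac{\int n_0^2\,dE}{\int n^2\,dE}.
\end{equation}
Define the effective widths $w_a=N_a^2/\int n_a^2dE$. The $L^2$ norms satisfy
$\|n_0\|\le\|n\|\le\|n_0\|+\|n_f\|$, and hence
\begin{equation}
2r\left(1+\frac{N_f}{N_0}\sqrt{\frac{w_0}{w_f}}\right)^{-2}\le\;\bar P\;\le\;2r .
\label{two}
\end{equation}
When open charm dominates, the mean conversion probability is simply twice the ratio of the
yields.

We now give up (B). Production through a nearly on-shell $D_1$ meson has a long range, and its
triangle singularity can imitate a resonance \cite{gls,yu}. To allow for this, let $b_0(q)$ be
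any smooth complex function of the relative momentum which falls like $1/q^2$, so that
\begin{equation}
A(E)=\alpha+\frac2\pi\int_0^\infty\frac{q^2\,b_0(q)\,dq}{q^2-2\mu E}.
\end{equation}
This function is bounded, and it is analytic off the positive axis. Its boundary values obey
$A(E+i0)-A(E-i0)=2ip_+b_0$.

An upper bound follows at once. Let $N_0'=\int p_+|G|^2dE$ be the open charm yield of the
signal term alone, $\bar p$ its mean momentum, and $r'=N_\psi/N_0'$. Dropping the region $E<0$
and using Jensen's inequality, we have
$N_\psi\ge\kappa_\psi N_0'\langle1/p\rangle\ge\kappa_\psi N_0'/\bar p$. Since $|t|\le1/p$,
\begin{equation}
\kappa_\psi\le r'\bar p,\qquad P(E)\le\frac{4\kappa_\psi}{p}\le\frac{4r'\bar p}{p}.
\label{ceil}
\end{equation}
The argument is unchanged if both yields carry a common positive weight, such as the phase
space of the recoiling pion.

For a lower bound, consider $[G(E^*)]^*$ and $\hat G(E)=[t(E^*)]^*A(E)$. Both are analytic in
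the lower half plane and fall like $1/E$, so their product integrates to zero along the real
axis. There we can use $b_0=F_0-G$ and $1/t=1/t^*-2i(\kappa+p_+)$ to write
\begin{equation}
\hat G=t^*\left(\frac Gt-2ip_+b_0\right)=S^*G-2ip_+t^*F_0,\qquad S\equiv1+2i\kappa t .
\end{equation}
The vanishing of $\int G^*\hat G\,dE$ then reads
\begin{equation}
\int S^*|G|^2\,dE=2i\int p_+t^*F_0\,G^*\,dE .
\end{equation}
We apply the Schwarz inequality to the right hand side and multiply by $\kappa_\psi$. With
$\langle S\rangle$ the average of $S$ over the $J/\psi\,\pi$ signal, the result is
\begin{equation}
\bar P\ge r\,|\langle S\rangle|^2 .
\label{floor}
\end{equation}
Up to a background phase, $S$ is the $S$ matrix element of the combination of fast channels
which couples to the pair. By (\ref{opt}), $|S|^2=1-(N_f/N_\psi)P$. In a purely kinematic
explanation of the peak its phase hardly moves. Suppose that the phase stays within $\pm\theta$
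of a constant, with $\theta<\pi/2$. Then
$|\langle S\rangle|^2\ge\cos^2\!\theta\,(1-P_{\max}N_f/N_\psi)$, and (\ref{floor}) gives
\begin{equation}
P_{\max}\ge\frac{N_\psi}{N_f+N_0/\cos^2\theta}.
\label{kin}
\end{equation}
A kinematic explanation of the $J/\psi\,\pi$ peak therefore also requires a sizeable cross
section.

Finally we give up (A), keeping a point source. The case of interest is a non-resonant
transition of arbitrary strength, such as meson exchange, acting together with a pole. We take
$K=K^0+gg^T/(E_0-E)$, with $K^0$ any constant real symmetric matrix. The production amplitudes
solve $F=\Pi+iK\rho F$, where $\Pi=\Pi^0+\beta g/(E_0-E)$ and $\Pi^0$, $\beta$ are complex
constants \cite{ait}. Let $L=[1-iK^0\,{\rm diag}(0,k_i)]^{-1}$. Collecting all terms
proportional to $g$ in one scalar function $y(E)$, we get
\begin{equation}
F_a=(L\Pi^0)_a+ip\,(LK^0)_{a0}F_0+(Lg)_a\,y(E).
\end{equation}
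Define the constants $v=(Lg)_\psi/(Lg)_0$ and $d=(LK^0)_{\psi0}-v(LK^0)_{00}$, and eliminate
$y$ between $a=0$ and $a=\psi$. The scattering amplitudes $f_{a0}$ are the special case
$\Pi_a=K_{a0}$. We find
\begin{equation}
F_\psi=B+R\,F_0,\qquad f_{\psi0}=d+R\,t,\qquad R=v+ipd,
\end{equation}
with $B$ constant. (For two $J/\psi\,\pi$ waves, $v$, $d$ and $R$ have two components and
moduli are to be read as norms.) The direct amplitude $d$ thus shows up in the $J/\psi\,\pi$
signal, and it cannot be added freely to a resonance fitted to the data. Let $R_+=v+ipd$ and
$R_-=v-pd$ be the values of $R$ at $+E$ and $-E$. Solving for $d$,
\begin{equation}
p\,f_{\psi0}=R_+\left(pt+\frac{1-i}{2}\right)-\frac{1-i}{2}\,R_- .
\end{equation}
Unitarity requires $|pt-i/2|\le1/2$, so the bracket has modulus at most one. Since
$P=4pk|f_{\psi0}|^2$,
\begin{equation}
P(E)\le\frac{4k}{p}\left(|R_+|+\frac{|R_-|}{\sqrt2}\right)^2 .
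\label{dirbound}
\end{equation}
For a signal of given size, $k|R_\pm|^2\le\kappa_\psi$, a direct amplitude can raise the
ceiling $4\kappa_\psi/p$ by no more than $(1+1/\sqrt2)^2=2.9$.

\section{The cross sections}

We use $m_D=1.867$, $m_{D^*}=2.009$, $m_\psi=3.097$ and $m_\pi=0.138$ GeV. We identify $r$ and
$r'$ with the published ratios, and take the open charm peaks to be pure $S$ wave. In
(\ref{two}) and (\ref{kin}) we do not correct these ratios for the phase space of the recoiling
pion or for unobserved tails. Quoted errors are experimental only.

At the $D^*\bar D$ threshold $1/r=6.2\pm2.9$ \cite{bes14}. There is evidence for an
$\eta_c\rho$ signal $2.2\pm0.9$ times as large as the $J/\psi\,\pi$ one \cite{besrho}, so we
allow $N_f/N_\psi$ up to $3.2$. We also allow $w_0$ up to $2w_f$, although the observed open
charm peak is the narrower one. At the central values (\ref{two}) gives
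\begin{equation}
0.11\le\bar P(D^*\bar D)\le0.32 .
\label{res1}
\end{equation}
Varying $1/r$ within its error moves the upper limit between $0.22$ and $0.61$. The lower limit
is stable: it stays above $0.08$ when either measured ratio is moved by one standard deviation.
If the peak is kinematic, (\ref{kin}) gives $P_{\max}\ge0.11$ for $\theta=0$ and $0.09$ for
$\theta=30^\circ$. The two readings of the $Z_c(3900)$ thus lead to nearly the same lower
limit.

For the energy dependence we use the line shape of \cite{bes17}. It has the Flatt\'e form, a
special case of (\ref{t}), for which
\begin{equation}
P=\frac{4g_1\rho_1\,g_2\rho_2}{(s-M^2)^2+(g_1\rho_1+g_2\rho_2)^2},\qquad
\rho_1=\frac{2k}{\sqrt s},\quad\rho_2=\frac{2p}{\sqrt s},
\label{fl}
\end{equation}
with $M=3.9015$ GeV, $g_1=0.075$ GeV$^2$ and $g_2/g_1=27.1$. This corresponds to
$\kappa_\psi=25$ MeV. The central values are listed in Table I. They are less secure than
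(\ref{res1}), because $M$ has a systematic error of $38$ MeV. They would also fall by up to a
factor $3.2$ if the fitted inelastic width is shared with $\eta_c\rho$.

At the $D^*\bar D^*$ threshold the ratio is $(3.6\pm0.6\pm1.6)\times10^{-3}$ \cite{bes26}.
Whatever the line shape and the unobserved decay modes, (\ref{two}) gives
\begin{equation}
\bar P(D^*\bar D^*)\le(7.2\pm3.4)\times10^{-3}.
\label{res2}
\end{equation}
We can also bound the cross section point by point, without (B). The data were taken at
$e^+e^-$ energies up to $4.416$ GeV, so $\bar p$ cannot exceed the kinematic limit of $0.73$
GeV. Even with this extreme value, (\ref{ceil}) gives $\kappa_\psi\le2.6\pm1.3$ MeV and the
ceilings of Table I.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$E$ (MeV) & $P(D^*\bar D)$ & $D^*\bar D\to\psi\pi$ & $\psi\pi\to D^*\bar D+{\rm c.c.}$ &
$D^*\bar D^*\to\psi\pi$ & $\psi\pi\to D^*\bar D^*$\\ \hline
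5  & 0.26 & 12  & 0.66 & $<3.2$  & $<0.20$\\
10 & 0.35 & 8.3 & 0.88 & $<1.1$  & $<0.14$\\
20 & 0.40 & 4.7 & 0.98 & $<0.40$ & $<0.10$\\
35 & 0.32 & 2.1 & 0.75 & $<0.17$ & $<0.07$\\
50 & 0.23 & 1.1 & 0.52 & $<0.10$ & $<0.06$\\ \hline
\end{tabular}
\caption{$S$-wave cross sections in mb, from (\ref{sig}) with (\ref{fl}) and (\ref{ceil}). $E$
is measured from the respective threshold. The ceilings scale with $r'$, whose error is about
$50\%$.}
\end{table}

Equations (\ref{res1}) and (\ref{res2}) are our main numerical results. Heavy quark spin
symmetry would make the two probabilities equal \cite{bondar}. At the central values they differ
by a factor of at least $15$.

To compare with meson exchange, we evaluate the five $D^*\bar D^*\to J/\psi\,\pi$ amplitudes of
\cite{cdnn} at threshold. There $k=0.81$, $E_\pi=0.82$ and $E_\psi=3.20$ GeV, and the exchanged
meson has $q^2=0.77$ GeV$^2$. We use the couplings tabulated in that work. The two contact
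couplings are set equal, as in \cite{osl}, at $g_c=57$ GeV$^{-1}$; opposite signs would give a
larger result. Define
\begin{equation}
X=\frac{g_{\pi D^*D^*}\,g_{\psi D^*D^*}\,m_{D^*}k}{m_{D^*}^2-q^2}=26.4\ {\rm GeV}^{-1},\qquad
Y=\frac{g_{D^*D\pi}\,g_{\psi D^*D}\,m_{D^*}k^2}{m_D^2-q^2}=34,
\end{equation}
and let the pion move along $z$. The moduli of the contact term and of the summed exchange
terms are
\begin{align}
(x,y;L):\quad &|{\cal M}_c|=g_c\left(m_\psi-\frac{p_\pi\!\cdot p_\psi}{m_\psi}\right)=116, &
|{\cal M}_{ex}|&\le\frac{2Xk\sqrt s}{m_\psi}=55,\nonumber\\
(x,z;y):\quad &|{\cal M}_c|=g_c\,(E_\psi-E_\pi)=136, &
|{\cal M}_{ex}|&\le2Xk+Y=77 .
\end{align}
The labels give the polarizations of the two charm mesons and of the $J/\psi$, with $L$ for
longitudinal. Thus $|{\cal M}|\ge58$ for every $J/\psi$ helicity, whatever the relative signs.
The normalized spin one state has $|f_{\psi0}|=\sqrt2\,|{\cal M}|/8\pi\sqrt s$. Here we read
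${\cal M}$ as the charged pion amplitude; reading it as the neutral one would double $P$. To
leading order in $p$, and before form factors,
\begin{equation}
P\ge2.1\,p/{\rm GeV}.
\end{equation}

The form factors of \cite{abreu} multiply this by $[\Lambda^2/(\Lambda^2+k^2)]^4=0.55$, with
$\Lambda=2$ GeV. This gives $P\ge0.11$ only $5$ MeV above threshold and $P\ge0.23$ at $20$ MeV,
about $15$ and $30$ times the mean value allowed by (\ref{res2}). The overall reduction by a
factor of about $7$ reported in \cite{cdnn} would leave at least $0.03$ and $0.06$, which is
also well above (\ref{res2}).

The disagreement is smaller under weaker assumptions. Without (B), the ceiling at $20$ MeV is
$0.05\pm0.025$. If we also admit the most unfavourable direct term in (\ref{dirbound}), it
becomes $0.15\pm0.07$, which is no longer a significant exclusion. This last number uses the
extreme value of $\bar p$. It also takes the size of the signal from a fit with $d=0$, and a fit
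with $d$ free would be a useful test.

The transport model \cite{phsd} omits $J/\psi\,\pi\leftrightarrow D^*\bar D^*$, and near
threshold our result supports this. For $J/\psi\,\pi^\pm\to D^*\bar D+{\rm c.c.}$ its matrix
element, summed over the two final states, gives $1.6$ mb at $E=20$ MeV and $2.5$ mb at $50$
MeV. Table I has $1.0$ and $0.5$ mb, and the $S$-wave unitarity limit at $50$ MeV is $2.3$ mb.

\section{Summary and conclusions}

We have derived a sum rule, Eq.~(\ref{sr}), which gives the near threshold cross sections for
secondary $J/\psi$ production in terms of measured line shapes. It is exact under assumptions
(A) and (B), for every elastic interaction of the form (\ref{cdd}). The inequalities
(\ref{ceil}), (\ref{floor}) and (\ref{dirbound}) limit the effect of an extended source and of
a non-resonant transition. The dependence on vertex form factors is thereby replaced by
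experimental errors and by assumptions which the same data can test.

A slow $D^*\bar D$ pair with the right quantum numbers converts into $J/\psi\,\pi$ with a mean
probability of about $10$ to $30\%$. For $D^*\bar D^*$ it is at most about $1\%$, far below the
meson exchange value.

Our method does not reach the $D\bar D$ channel, which starts in $P$ wave, nor higher partial
waves and higher energies. At a temperature of $150$ MeV only about $12\%$ of the pairs have
$E<50$ MeV, so we do not claim a total regeneration rate. Outside this window models are still
needed, and (\ref{res1}) and (\ref{res2}) are conditions to which they can be matched.

\begin{thebibliography}{99}
\bibitem{ms} T. Matsui and H. Satz, Phys. Lett. B {\bf 178}, 416 (1986).
\bibitem{ko} C.M. Ko, B. Zhang, X.N. Wang and X.F. Zhang, Phys. Lett. B {\bf 444}, 237 (1998).
\bibitem{lap} J. Dominicus Lap and B. M\"uller, arXiv:2208.04368.
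\bibitem{bp} G. Bhanot and M.E. Peskin, Nucl. Phys. B {\bf 156}, 391 (1979).
\bibitem{qex} K. Martins, D. Blaschke and E. Quack, Phys. Rev. C {\bf 51}, 2723 (1995);
C.-Y. Wong, E.S. Swanson and T. Barnes, Phys. Rev. C {\bf 62}, 045201 (2000).
\bibitem{qcdsr} F.O. Dur\~aes {\it et al.}, arXiv:nucl-th/0211092.
\bibitem{mm} S.G. Matinyan and B. M\"uller, Phys. Rev. C {\bf 58}, 2994 (1998).
\bibitem{osl} Y. Oh, T. Song and S.H. Lee, Phys. Rev. C {\bf 63}, 034901 (2001).
\bibitem{cdnn} F. Carvalho, F.O. Dur\~aes, F.S. Navarra and M. Nielsen, arXiv:hep-ph/0508137.
\bibitem{abreu} L.M. Abreu, K.P. Khemchandani, A. Mart\'{\i}nez Torres, F.S. Navarra and
M. Nielsen, arXiv:1712.06019.
\bibitem{unit} M. Cleven, V.K. Magas and A. Ramos, arXiv:1707.05728;
L.M. Abreu, E. Cavalcanti and A.P.C. Malbouisson, arXiv:1808.02115.
\bibitem{phsd} T. Song, J. Zhao, J. Aichelin and E. Bratkovskaya, arXiv:2605.29479,
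Eqs. (16)--(21).
\bibitem{bes14} BESIII Collaboration, Phys. Rev. Lett. {\bf 112}, 022001 (2014).
\bibitem{bes17} BESIII Collaboration, arXiv:1706.04100.
\bibitem{bes26} BESIII Collaboration, arXiv:2603.05564.
\bibitem{cab} N. Cabibbo, Phys. Rev. Lett. {\bf 93}, 121801 (2004).
\bibitem{gls} F.-K. Guo, X.-H. Liu and S. Sakai, arXiv:1912.07030.
\bibitem{hal} Y. Ikeda {\it et al.}, Phys. Rev. Lett. {\bf 117}, 242001 (2016).
\bibitem{ortega} P.G. Ortega {\it et al.}, arXiv:1808.00914.
\bibitem{yu} K. Yu {\it et al.}, arXiv:2409.10865.
\bibitem{cdg} Y.-H. Chen, M.-L. Du and F.-K. Guo, arXiv:2604.25607.
\bibitem{abe} Y. Abe, Y. Yamaguchi and A. Hosaka, arXiv:2604.23078.
\bibitem{xiao} L.-Y. Xiao, G.-J. Wang and S.-L. Zhu, arXiv:1912.12781.
\bibitem{flatte} S.M. Flatt\'e, Phys. Lett. B {\bf 63}, 224 (1976).
\bibitem{guo} F.-K. Guo {\it et al.}, arXiv:1602.00940.
\bibitem{cdd} L. Castillejo, R.H. Dalitz and F.J. Dyson, Phys. Rev. {\bf 101}, 453 (1956).
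\bibitem{wm} K.M. Watson, Phys. Rev. {\bf 88}, 1163 (1952);
A.B. Migdal, Sov. Phys. JETP {\bf 1}, 2 (1955).
\bibitem{titch} E.C. Titchmarsh, {\it Introduction to the Theory of Fourier Integrals}
(Oxford, 1948), Chap. V.
\bibitem{ait} I.J.R. Aitchison, Nucl. Phys. A {\bf 189}, 417 (1972).
\bibitem{besrho} BESIII Collaboration, arXiv:1906.00831; ratio as quoted in \cite{xiao}.
\bibitem{bondar} A.E. Bondar {\it et al.}, Phys. Rev. D {\bf 84}, 054010 (2011).
\end{thebibliography}

\end{document}
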